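\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.02in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Complete eigenvalue asymptotics on the interval]{Complete eigenvalue asymptotics for the fractional Laplacian on the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We expand the eigenvalues of $(-\Delta)^{\alpha/2}$ on $(-1,1)$ to all orders, for every $\alpha>0$. This improves the three-term formula obtained by Zhang \cite{Zhang} for $0<\alpha<2$. Logarithms occur exactly when $\alpha$ is a reduced fraction with odd numerator, and the series diverges for every irrational $\alpha$. We also treat $\psi(-\Delta)$ for an arbitrary complete Bernstein function $\psi$. Here we improve the $O(n^{-1})$ remainder of Kaleta--Kwa\'snicki--Ma{\l}ecki \cite{KKM} to $O(n^{-2})$, remove their growth condition, and determine the sign of the remainder. The bound holds for all $n\ge2$, depends on $\psi$ only through one value of the jump kernel, and has an asymptotically optimal constant. The proofs rest on an exact equation for the eigenvalues.
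\end{abstract}
\maketitle

\section{Introduction}

Let $I=(-1,1)$ and $\alpha>0$. The fractional Laplacian on $I$ with zero exterior condition is the self-adjoint operator on $L^2(I)$ with quadratic form
\begin{equation}\label{eq:form}
 \mathcal E[f]=\frac1{2\pi}\int_\R|\xi|^\alpha|\widehat f(\xi)|^2\,d\xi,
 \qquad \widehat f(\xi)=\int_\R e^{-ix\xi}f(x)\,dx.
\end{equation}
The form domain consists of the $f\in L^2(\R)$ that vanish outside $I$ and have $\mathcal E[f]<\infty$. We list the eigenvalues as $\lambda_1\le\lambda_2\le\cdots$ and put
\begin{equation}\label{eq:parameters}
 \theta=\frac{(2-\alpha)\pi}8,\qquad \mu_n=\frac{n\pi}2-\theta,\qquad
 c_\alpha=\frac{\Gamma(1+\alpha)\sin(\pi\alpha/2)}\pi,\qquad
 \kappa_\alpha=\frac{\alpha c_\alpha}{2^{1+\alpha}}.
\end{equation}

For $0<\alpha<2$, the leading term of $\lambda_n$ was found by Blumenthal--Getoor \cite{BG}. The formula $\lambda_n=\mu_n^\alpha+O_\alpha(n^{-1})$ was proved by Kulczycki--Kwa\'snicki--Ma{\l}ecki--St\'os \cite{KKMS} for $\alpha=1$ and by Kwa\'snicki \cite{KwInterval} in general. The sharpest result known to us is that of Zhang \cite[Theorem~1.1]{Zhang}. He showed that
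\[
 \lambda_n=\mu_n^\alpha+(-1)^n\kappa_\alpha\mu_n^{-2}+\mathcal R_n,\qquad 0<\alpha<2,
\]
and found the leading term of $\mathcal R_n$. It is a multiple of $\mu_n^{-2-\alpha}$, $\mu_n^{-3}\log\mu_n$ or $\mu_n^{-3}$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Theorem~\ref{thm:expansion} below gives all further terms and covers every $\alpha>0$.

Less is known when $|\xi|^\alpha$ is replaced by $\psi(\xi^2)$, with $\psi$ a complete Bernstein function. Kaleta--Kwa\'snicki--Ma{\l}ecki \cite{KKM} proved $\lambda_n=\psi(\mu_n^2)+O_\psi(n^{-1})$, with $\mu_n$ as in \eqref{eq:mu} below, under the condition $z\psi'(z)\to\infty$. Kwa\'snicki--Wszo{\l}a \cite[Theorem~1.2]{KW} proved for every $\psi$ that
\begin{equation}\label{eq:bracket}
 \psi\bigl((n-1)^2\pi^2/4\bigr)\le\lambda_n\le\psi\bigl(n^2\pi^2/4\bigr).
\end{equation}
They obtained strict inequalities, and so simplicity, when $\psi$ has no meromorphic extension to $\mathbb C\setminus\{0\}$. Zhang \cite{Zhang} proposed extending his results to these operators. Theorem~\ref{thm:uniform} gives an $O(n^{-2})$ remainder for all of them, and Theorem~\ref{thm:exact} removes the restriction on simplicity.

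\subsection{Main results}
We call $\alpha$ \emph{resonant} if it is rational and its numerator in lowest terms is odd. In that case $p$ denotes this numerator.

\begin{theorem}\label{thm:expansion}
For every $\alpha>0$, as $n\to\infty$,
\begin{equation}\label{eq:expansion}
 \lambda_n\sim\mu_n^\alpha+\mu_n^{-2}\sum_{h,j,l\ge0}a_{h,j,l}\,
 \mu_n^{-h-j\alpha}\bigl(\mu_n^{-p}\log\mu_n\bigr)^l,
 \qquad a_{0,0,0}=(-1)^n\kappa_\alpha .
\end{equation}
The coefficients depend only on $\alpha$ and the parity of $n$. For every $M\ge0$, keeping the terms with $h+j\alpha+lp\le M$ leaves an error $o(\mu_n^{-2-M})$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item If $\alpha$ is not resonant, only the terms with $l=0$ are present.
\item If $\alpha$ is resonant, then
\[
 a_{0,0,1}=(-1)^{n+1}\frac{\alpha^2\,\Gamma(1+\alpha+p)}{2^{\alpha+p}\pi^2p}
 \sin\frac{\pi\alpha}2\,\sin\frac{\pi p}2\ne0 .
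\]
\item If $\alpha$ is irrational, then $\limsup_{h\to\infty}|a_{h,0,0}|^{1/h}=\infty$, so the series diverges for every $n$.
\end{enumerate}
\end{theorem}

The proof produces each coefficient by a finite recursion. We record two examples.

\begin{corollary}\label{cor:explicit}
If $\frac12<\alpha<2$ and $\alpha\ne1$, then
\[
 \lambda_n=\mu_n^\alpha+\frac{(-1)^n\kappa_\alpha}{\mu_n^{2}}
 +\frac{A_\alpha+(-1)^nB_\alpha}{\mu_n^{2+\alpha}}
 +\frac{(-1)^n\eta_\alpha}{\mu_n^{3}}+O_\alpha\bigl(\mu_n^{-2-2\min\{\alpha,1\}}\bigr),
\]
where the constants are given by the same expressions as in \cite{Zhang}:
\[
 A_\alpha=-\frac{2\kappa_\alpha^2}{\alpha(1+2\alpha)},\quad
 B_\alpha=\frac{\alpha\Gamma(1+2\alpha)\cos(\pi\alpha)}{2^{1+2\alpha}\pi}\tan\frac{\pi\alpha}2,\quad
 \eta_\alpha=(1+\alpha)\kappa_\alpha\cot\frac\pi\alpha .
\]
If $\alpha=1$, put $\ell=2\mu_n$ and $\Lambda=\log\ell+\gamma$, where $\gamma$ is Euler's constant. Then
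\[
 \lambda_n=\mu_n+\frac{(-1)^n}{\pi\ell^2}
 +\frac{(-1)^n(2-4\Lambda)-\frac13}{\pi^2\ell^3}
 +\frac{(-1)^n(12\Lambda^2-20\Lambda+2-8\pi^2)+2\Lambda-\frac12}{\pi^3\ell^4}
 +O\Bigl(\frac{\Lambda^3}{\ell^{5}}\Bigr).
\]
\end{corollary}

Up to an additive constant, every complete Bernstein function that is not affine has the form
\begin{equation}\label{eq:psi}
 \psi(z)=bz+\int_{(0,\infty)}\frac{2z}{u(z+u^2)}\,m(du),
\end{equation}
where $b\ge0$ and $m\ne0$ is a positive measure for which the integral converges. The jump kernel of $\psi(-\Delta)$ is
\[
 \nu(x)=\int_{(0,\infty)}e^{-u|x|}\,m(du),\qquad
 \psi(\xi^2)=b\xi^2+\int_\R(1-\cos\xi x)\,\nu(x)\,dx .
\]
We keep the notation $\lambda_n$ for the eigenvalues of \eqref{eq:form} with $\psi(\xi^2)$ in place of $|\xi|^\alpha$. Bounded $\psi$ are allowed. In that case the operator is $\psi(\infty)$ minus a positive compact operator. For $k>0$ set
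\begin{equation}\label{eq:Q}
 Q_k(z)=\frac{z-k^2}{\psi(z)-\psi(k^2)},\qquad
 \vartheta(k)=\frac1\pi\int_0^1\log\frac{Q_k(k^2/y^2)}{Q_k(k^2y^2)}\,\frac{dy}{1-y^2}.
\end{equation}
The number $\vartheta(k)\in(0,\pi/2)$ is the half-line phase shift of \cite{KwHalf}. For $n\ge2$, let $\mu_n$ be the solution of
\begin{equation}\label{eq:mu}
 \mu_n+\vartheta(\mu_n)=n\pi/2 ,
\end{equation}
which is unique by Lemma~\ref{lem:phase}. For $\psi(z)=z^{\alpha/2}$ we have $\nu(x)=c_\alpha|x|^{-1-\alpha}$, and the quotient in \eqref{eq:Q} is $y^{\alpha-2}$. Hence $\vartheta\equiv\theta$, and \eqref{eq:mu} agrees with \eqref{eq:parameters}.

\begin{theorem}\label{thm:uniform}
Let $\beta_n=16$ for odd $n$ and $\beta_n=8$ for even $n$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item For every $\psi$ of the form \eqref{eq:psi} and every $n\ge2$,
\begin{equation}\label{eq:uniform}
 0\le(-1)^n\bigl(\lambda_n-\psi(\mu_n^2)\bigr)
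 \le\frac{\beta_n}{\pi^2}\,\frac{n}{(n-1)^2(n-1-2/\pi)}\,\nu(2).
\end{equation}
\item For each $n\ge2$, the factor in front of $\nu(2)$ cannot be replaced by a number smaller than $\beta_n/(\pi n)^2$. Thus it is optimal up to a factor $1+O(1/n)$.
\item If $\psi$ is unbounded, the first inequality in \eqref{eq:uniform} is strict, and
\[
 \lambda_n=\psi(\mu_n^2)+(-1)^n\bigl(2+o_\psi(1)\bigr)\,\nu(2)\,\frac{\psi'(\mu_n^2)}{\psi(\mu_n^2)}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:uniform}
There is an absolute constant $C$ such that, for the fractional Laplacian,
\[
 0<(-1)^n(\lambda_n-\mu_n^\alpha)\le C\alpha(2-\alpha)\,n^{-2},\qquad 0<\alpha<2,\quad n\ge1 .
\]
\end{corollary}

The exact equation involves a positive measure $\omega_k$ on $(0,\infty)$. It is defined from $\psi$ in \eqref{eq:omega} and is written out for $\psi(z)=z^{\alpha/2}$ in \eqref{eq:w}. For $\eps=\pm1$, let
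\begin{equation}\label{eq:Phi}
 \Phi_\eps(s)=1+\sum_{j\ge1}\eps^j\int_{(0,\infty)^j}
 \frac{\omega_k(dt_1)\cdots\omega_k(dt_j)}{(s+t_1)(t_1+t_2)\cdots(t_{j-1}+t_j)},
 \qquad \delta_\eps(k)=\arg\Phi_\eps(ik).
\end{equation}

\begin{theorem}\label{thm:exact}
Let $\psi$ be of the form \eqref{eq:psi}. The series \eqref{eq:Phi} converges geometrically for all $k>0$ and $\Re s\ge0$. For every $n\ge1$ we have $\lambda_n=\psi(k_n^2)$, where $k_n$ is the unique positive solution of
\begin{equation}\label{eq:exact}
 k+\vartheta(k)-\delta_\eps(k)=\frac{n\pi}2,\qquad \eps=(-1)^{n+1}.
\end{equation}
Moreover, $(n-1)\pi/2<k_n<n\pi/2$, so every eigenvalue is simple.
\end{theorem}

\subsection{Organization}
Section~\ref{sec:factor} collects the properties of the half-line Wiener--Hopf factor. Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}, and Section~\ref{sec:uniform} proves Theorem~\ref{thm:uniform} and Corollary~\ref{cor:uniform}. Section~\ref{sec:small} proves Theorem~\ref{thm:expansion} for $0<\alpha<2$, together with Corollary~\ref{cor:explicit}. Section~\ref{sec:large} treats $\alpha\ge2$.

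\subsection{Notation}
Arguments and logarithms take their principal values, and we write $\Phi_\pm,\delta_\pm$ for $\eps=\pm1$. A Stieltjes function has the form $c+\int_{[0,\infty)}(s+t)^{-1}\rho(dt)$ with $c\ge0$ and $\rho\ge0$. Equivalently, it is holomorphic off $(-\infty,0]$, is nonnegative on $(0,\infty)$, and has nonpositive imaginary part in the upper half-plane. A nonzero function is Stieltjes if and only if its reciprocal is a complete Bernstein function. See \cite[Chapters~6 and~7]{SSV}.

The spaces $H^1,H^2,H^\infty$ are the Hardy spaces of $\HH=\{\Re s>0\}$. For a function on the imaginary axis we write
\[
 \av{f}=\frac1{2\pi}\int_\R f(i\xi)\,d\xi ,
\]
and inside these brackets $s=i\xi$. We use three standard facts \cite[Chapter~II]{Garnett}.
\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item $\av g=0$ for $g\in H^1$. A bounded function $Y$ with $\av{Yg}=0$ for all $g\in H^1$ lies in $H^\infty$.
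\item $\av{g/(t-s)}=g(t)$ for $t\in\HH$ and $g\in H^1\cup H^2$. Also $\av{g/(t-s)^2}=-g'(t)$ for $g\in H^\infty$.
\item (Smirnov) A finite sum of products of Hardy functions and outer functions lies in $H^1$, respectively $H^2$, if its boundary values lie in $L^1$, respectively $L^2$. Note that $(s^2+k^2)^{-1}$ is outer.
\end{enumerate}

\subsection{Proof outline}
The papers \cite{KKMS,KwInterval,KKM,Zhang} approximate the eigenfunctions by quasimodes. We solve the problem exactly instead. We divide the real zeros out of $\psi(\xi^2)-\lambda$ and factorize the quotient, as Kwa\'snicki \cite{KwHalf} does on the half-line. The interaction of the two endpoints is then described by a Hankel operator $K$, and $\Phi_\pm=(1\mp K)^{-1}1$. Theorem~\ref{thm:expansion} follows by expanding $K$ in operator norm.

Reductions of this kind have a long history. Ukai \cite{Ukai}, Pal'tsev \cite{Paltsev} and Chigansky--Kleptsyna \cite{CK} used Riemann--Hilbert problems for convolution operators with power kernels. Exact phase equations also underlie the simple-loop theory of Toeplitz matrices \cite{BBGM}. The main new step here is to control the correction $\delta_\pm$ for all $\psi$ without assuming that $k$ is large. It uses a Wronskian identity for $\Phi_\pm$ and a positivity property that is a counterpart of Zhang's positivity of the Laplace transform of an eigenfunction \cite[Section~6]{Zhang}. The kernel $\nu$ enters through an identity of the same type as Vigon's \emph{\'equations amicales} \cite{Vigon}.

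\subsection{Further discussion}
We do not determine the best constant in \eqref{eq:uniform} for a fixed $n$, and we prove divergence of \eqref{eq:expansion} only for irrational $\alpha$. When $\alpha$ is an even integer, the function $w$ in \eqref{eq:w} vanishes near zero, and so do all the coefficients. For $\alpha>2$ we obtain the analogue of \eqref{eq:exact} only for large $n$. The eigenfunction bounds and nodal counts of \cite{Zhang} are not considered here.

\section{The half-line factor}\label{sec:factor}

This section defines $\omega_k$, proves the integral formula through which it enters, and bounds $\vartheta'$. In Sections~\ref{sec:factor}--\ref{sec:uniform}, $\psi$ is of the form \eqref{eq:psi}, $k>0$ and $\lambda=\psi(k^2)$. We usually omit the subscript $k$.

By \eqref{eq:psi},
\begin{equation}\label{eq:1/Q}
 \frac1{Q(z)}=b+\int\frac{2u}{z+u^2}\,\frac{m(du)}{k^2+u^2}.
\end{equation}
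So $Q$ is a nonconstant complete Bernstein function, with $Q(0)=k^2/\lambda$ and $Q(k^2)=1/\psi'(k^2)$. Following \cite{KwHalf}, let
\begin{equation}\label{eq:q}
 q(s)=\exp\Bigl(\frac1\pi\int_0^\infty\frac{s\log Q(\xi^2)}{s^2+\xi^2}\,d\xi\Bigr),\qquad s\in\HH .
\end{equation}
This is the outer function with $|q(i\xi)|^2=Q(\xi^2)$. By \cite[Theorem~6.10]{SSV}, there is a function $0\le\eta\le1$ such that
\[
 Q(z)=Q(0)\exp\int_0^\infty\frac{2z\,\eta(t)}{t(z+t^2)}\,dt,\qquad\text{and hence}\qquad
 q(s)=\sqrt{Q(0)}\,\exp\int_0^\infty\frac{s\,\eta(t)}{t(s+t)}\,dt .
\]
Thus $q$ is also a nonconstant complete Bernstein function, and $q(s)q(-s)=Q(-s^2)$ for $s\notin\R$. Write
\begin{equation}\label{eq:qrep}
 q(s)=q(0)+b_0s+\int_{(0,\infty)}\frac{s}{t(s+t)}\,\sigma(dt).
\end{equation}
Stieltjes inversion in $q(s)q(-s)=Q(-s^2)$ gives
\begin{equation}\label{eq:Qrep}
 Q(z)=Q(0)+b_0^2z+\int\frac{2z}{t(z+t^2)}\,q(t)\,\sigma(dt).
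\end{equation}
If $\psi$ is unbounded, then $Q(z)=o(z)$, so $b_0=0$ and $\sigma\ne0$. We define
\begin{equation}\label{eq:omega}
 \omega(dt)=e^{-2t}\,\frac{\sigma(dt)}{q(t)} .
\end{equation}
Since $q(t)\ge q(0)>0$, we have $\int(1+t^{-1})\,\omega(dt)<\infty$.

Replace $Q(\xi^2)$ by $Q(\xi^2)/Q(k^2)$ in \eqref{eq:q}, which does not change $\arg q$, and let $s\to ik$. The substitutions $\xi=ky$ and $\xi=k/y$ then give
\begin{equation}\label{eq:qik}
 \arg q(ik)=\vartheta(k)\in(0,\pi/2),\qquad |q(ik)|^2=1/\psi'(k^2).
\end{equation}
We shall also use that every complete Bernstein function $f$ satisfies
\begin{equation}\label{eq:cbf}
 f(t)\le\Re f(i\xi)+\frac t\xi\Im f(i\xi)\le|f(i\xi)|\sqrt{1+t^2/\xi^2},\qquad t,\xi>0 .
\end{equation}
The first inequality is linear in $f$ and is an equality for $f=1$ and $f=s$. For $f=s/(s+u)$ it reads $t(\xi^2+u^2)\le(t+u)(\xi^2+tu)$, which is true.

On the imaginary axis put $S=\overline q/q$.

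\begin{lemma}\label{lem:pairing}
For $g\in H^1$ and $f\in H^2$,
\[
 \av{Sg}=-\int g(t)\,\frac{\sigma(dt)}{q(t)},\qquad
 \int|f(t)|^2\,\frac{\sigma(dt)}{q(t)}\le\av{|f|^2}.
\]
In particular,
\begin{equation}\label{eq:pairing}
 \av{e^{-2s}Sg}=-\int g\,d\omega,\qquad g\in H^1 .
\end{equation}
\end{lemma}

\begin{proof}
In $\HH$ we have $\Re q\ge q(0)$ and $\Re(q/s)\ge b_0$. Hence $g/q$ and $b_0sg/q$ lie in $H^1$. On the axis,
\[
 \overline{q(s)}=q(0)-b_0s+\int\Bigl(\frac1t-\frac1{t-s}\Bigr)\sigma(dt),\qquad
 \int\Bigl|\frac1t-\frac1{t-s}\Bigr|\,\sigma(dt)\le\sqrt2\,q(|s|)\le2|q(s)|,
\]
by \eqref{eq:qrep} and \eqref{eq:cbf}. Multiply the first formula by $g/q$ and integrate. The second formula justifies Fubini's theorem, and (H1), (H2) give the identity. For the inequality take $g(s)=f(s)\overline{f(\bar s)}$ and use $|S|=1$.
\end{proof}

\begin{lemma}\label{lem:phase}
For every $k>0$, we have $-1\le k\vartheta'(k)\le\frac32$.
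\end{lemma}

\begin{proof}
For $x>0$, formula \eqref{eq:1/Q} expresses $1/Q_k(k^2x)$ as the total mass of a measure on $(0,\infty]$, with an atom $b$ at $\infty$. Let $P_x$ be this measure normalized to mass one. Then
\[
 k\partial_k\log Q_k(k^2x)=2\int g_x\,dP_x,\qquad
 g_x(u)=\frac{k^2x}{k^2x+u^2}+\frac{k^2}{k^2+u^2}\in[0,2].
\]
Let $0<x<1$ and $d=(1-x)/(1+x)$. Then $0\le g_{1/x}-g_x\le d$, with the maximum at $u=k$. The density $dP_{1/x}/dP_x$ is a constant multiple of $(k^2x+u^2)/(k^2/x+u^2)\in[x^2,1]$. So for any set $E$, with $v=P_x(E)$,
\[
 P_{1/x}(E)-P_x(E)\le\frac v{v+x^2(1-v)}-v\le d .
\]
Hence $|\int g_x\,dP_{1/x}-\int g_x\,dP_x|\le2d$, and
\[
 -4d\le k\partial_k\log\frac{Q_k(k^2/x)}{Q_k(k^2x)}\le6d .
\]
Put $x=y^2$, differentiate \eqref{eq:Q} under the integral sign, and use $\int_0^1(1+y^2)^{-1}dy=\pi/4$.
\end{proof}

Every solution of \eqref{eq:mu} lies in $((n-1)\pi/2,n\pi/2)$. For $n\ge2$ the lemma shows that $k+\vartheta(k)$ is strictly increasing there, so $\mu_n$ exists and is unique.

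\section{An exact equation for the eigenvalues}\label{sec:exact}

This section proves Theorem~\ref{thm:exact}. On $C([0,\infty])$ define
\begin{equation}\label{eq:K}
 Kf(s)=\int\frac{f(t)}{s+t}\,\omega(dt),\qquad \|K\|=\int\frac{\omega(dt)}t .
\end{equation}

\begin{lemma}\label{lem:radius}
The spectral radius of $K$ is less than one.
\end{lemma}

\begin{proof}
We have $|Kf(s)-Kf(s')|\le\|f\|_\infty|K1(s)-K1(s')|$, so $K$ is compact by the Arzel\`a--Ascoli theorem. Suppose that $Kf=\zeta f$ with $\zeta\ne0$ and $f\ne0$. Then $\int|f|^2d\omega>0$. The function $(\,\cdot+t)^{-1}$ has $H^2$ norm $(2t)^{-1/2}$, which is $\omega$-integrable. So $f=\zeta^{-1}Kf$ extends to an element of $H^2$. By (H2) and Lemma~\ref{lem:pairing},
\[
 \zeta\av{|f|^2}=\av{(Kf)\overline f}=\int|f|^2\,d\omega<\int|f|^2\,\frac{d\sigma}q\le\av{|f|^2}.
\]
Hence $0<\zeta<1$.
\end{proof}

It follows that $\Phi_\eps=\sum_{j\ge0}\eps^jK^j1$, which is the series \eqref{eq:Phi}, converges geometrically. The equation
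\begin{equation}\label{eq:Phieq}
 \Phi_\eps(s)=1+\eps\int\frac{\Phi_\eps(t)}{s+t}\,\omega(dt)
\end{equation}
extends $\Phi_\eps$ holomorphically to $\mathbb C\setminus(-\infty,0]$. On $\overline\HH$ we have $|s+t|\ge t$. Thus the series also converges there, and $\Phi_\eps$ is bounded and continuous on $\overline\HH$ and tends to $1$ at infinity. Put $N_\eps=\Phi_\eps/q$ and, on the imaginary axis,
\[
 Y_\eps=\overline{\Phi_\eps}+\eps e^{-2s}S\Phi_\eps .
\]

\begin{lemma}\label{lem:structure}
\textup{(a)} $Y_\eps\in H^\infty$.

\textup{(b)} $\Re(\Phi_+\overline{\Phi_-})=1$ on the imaginary axis.

\textup{(c)} $\Phi_\eps>0$ on $(0,\infty)$, and $N_\eps$ is a bounded nonconstant Stieltjes function.
\end{lemma}

\begin{proof}
(a) On the axis $\overline{\Phi_\eps(s)}=\Phi_\eps(-s)$. For $g\in H^1$, equation \eqref{eq:Phieq} with (H1) and (H2) gives $\av{\overline{\Phi_\eps}g}=\eps\int\Phi_\eps g\,d\omega$. By \eqref{eq:pairing}, $\av{Y_\eps g}=0$. Now apply (H1).

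(b) The function $Y_+\Phi_-+Y_-\Phi_+\in H^\infty$ has the real boundary values $2\Re(\Phi_+\overline{\Phi_-})$. It is therefore constant, and its limit at $i\infty$ is $2$.

(c) We drop the index $\eps$. On the axis,
\[
 \Re(Y\Phi)=|\Phi|^2+\eps\Re(e^{-2s}S\Phi^2)\ge0 .
\]
This continuous function is not identically zero. Indeed, $\Phi(i\xi)\to1$, while $e^{-2i\xi}S(i\xi)=e^{-2i(\xi+\arg q(i\xi))}$ equals $\eps$ for arbitrarily large $\xi$. Hence $\Re(Y\Phi)>0$ in $\HH$. By conjugation symmetry $Y$ and $\Phi$ are real on $(0,\infty)$, so neither vanishes there. As $\Phi(\infty)=1$, both are positive.

Write $1/q(s)=c+\int(s+t)^{-1}\rho(dt)$, where $\rho\ne0$ and $\int t^{-1}\rho(dt)<\infty$. On the axis,
\[
 \overline N=Y/\overline q-\eps e^{-2s}N .
\]
Multiply by $(s+z)^{-2}$ with $z>0$, and integrate. By (H1) and (H2),
\[
 -N'(z)=\int\frac{Y(t)}{(z+t)^2}\,\rho(dt).
\]
Since $N(\infty)=c$, we obtain $N(z)=c+\int(z+t)^{-1}Y(t)\rho(dt)$.
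\end{proof}

By (c), $\arg N_\eps(ik)\in(-\pi/2,0)$. Together with \eqref{eq:qik} and \eqref{eq:Phieq}, this gives
\begin{equation}\label{eq:signs}
 0<\vartheta(k)-\delta_\eps(k)<\frac\pi2,\qquad
 \Im\Phi_\eps(ik)=-\eps\int\frac{k\,\Phi_\eps(t)}{k^2+t^2}\,\omega(dt).
\end{equation}
In particular $-\pi/2<\delta_+\le0\le\delta_-<\pi/2$, and $\delta_\pm\ne0$ if $\psi$ is unbounded.

\begin{proposition}\label{prop:criterion}
There is an eigenfunction $f$ with eigenvalue $\psi(k^2)$ and $f(-x)=\eps f(x)$ if and only if
\begin{equation}\label{eq:criterion}
 k+\vartheta(k)-\delta_\eps(k)=j\pi/2\quad\text{for an integer $j$ with }(-1)^{j+1}=\eps .
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $\eps$ and put $W=qY$. On the axis $W=q\overline\Phi+\eps e^{-2s}\overline q\Phi$. This function is smooth near $\pm ik$ and satisfies
\begin{equation}\label{eq:symmetry}
 W(s)=\eps e^{-2s}W(-s).
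\end{equation}
Condition \eqref{eq:criterion} says that $e^{2i(k+\vartheta-\delta)}=-\eps$, that is, $W(ik)=0$.

On the axis we also have
\begin{equation}\label{eq:symbol}
 \lambda-\psi(\xi^2)=\frac{s^2+k^2}{|q|^2},\qquad 1+\psi(\xi^2)\asymp\frac{1+\xi^2}{|q|^2}.
\end{equation}
Consider the transform $F(s)=\int_Ie^{-s(1+x)}f(x)\,dx$. By the Paley--Wiener theorem, it maps the functions of parity $\eps$ in the form domain onto the space $\mathcal D$ of those $F\in H^2$ that have the symmetry \eqref{eq:symmetry} and satisfy $(1+s)F/q\in L^2$. A nonzero $F\in\mathcal D$ comes from an eigenfunction with eigenvalue $\lambda$ exactly when
\begin{equation}\label{eq:weak}
 \av{(s^2+k^2)V\overline F\,|q|^{-2}}=0\qquad\text{for all }V\in\mathcal D .
\end{equation}

We claim that
\begin{equation}\label{eq:orth}
 \av{W\overline F\,|q|^{-2}}=0\qquad\text{for all }F\in\mathcal D .
\end{equation}
Let $F^*(s)=\overline{F(\bar s)}$, which is again in $\mathcal D$. The symmetry gives $\eps e^{-2s}\overline F=F^*$, so the integrand equals $\overline{NF}+NF^*$. By the Cauchy--Schwarz inequality and (H3), $F/q$ and $F^*/q$ lie in $H^1$. So do $NF$ and $NF^*$, and (H1) proves the claim.

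Suppose that $W(ik)=0$. Then $W(-ik)=0$ as well. Since $W/q$ is bounded, \eqref{eq:symbol} and (H3) show that $F=W/(s^2+k^2)$ is a nonzero element of $\mathcal D$. It satisfies \eqref{eq:weak} by \eqref{eq:orth}.

Conversely, let $F\ne0$ satisfy \eqref{eq:weak}, and put
\[
 V=\frac{F(ik)W-W(ik)F}{s^2+k^2}.
\]
The numerator has the symmetry \eqref{eq:symmetry} and vanishes at $ik$, hence also at $-ik$. As before, $V\in\mathcal D$. Now \eqref{eq:weak} and \eqref{eq:orth} give $W(ik)\av{|F/q|^2}=0$, so $W(ik)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We use \eqref{eq:bracket}, and recall its short proof. For real $f\in L^2(I)$ and $u>0$,
\[
 \int f\,(u^2-\Delta)^{-1}f=\sup_{v\in W^{1,2}(\R)}\int_\R\bigl(2fv-(v')^2-u^2v^2\bigr).
\]
Restricting $v$ to vanish outside $I$ lowers the supremum to the Dirichlet resolvent form on $I$. Restricting the integral to $I$ raises it to the Neumann one. By \eqref{eq:psi}, $\mathcal E$ therefore lies between the forms of $\psi$ applied to the Neumann and Dirichlet Laplacians. The min--max principle gives \eqref{eq:bracket}.

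Define $k_n>0$ by $\lambda_n=\psi(k_n^2)$. There is an even or an odd eigenfunction for $\lambda_n$, so $k_n$ satisfies \eqref{eq:criterion} for some $\eps$ and $j$. By \eqref{eq:signs}, $(j-1)\pi/2<k_n<j\pi/2$, and \eqref{eq:bracket} forces $j=n$. Conversely, a solution of \eqref{eq:exact} equals some $k_j$ by Proposition~\ref{prop:criterion}. It lies in $((n-1)\pi/2,n\pi/2)$, so $j=n$.
\end{proof}

\section{Uniform remainder bounds}\label{sec:uniform}

This section bounds $\delta_\pm$ in terms of $\nu(2)$ and deduces Theorem~\ref{thm:uniform} and Corollary~\ref{cor:uniform}.

\subsection{Bounds for the phase correction}
Let
\[
 r(x)=\int e^{-u|x|}\,\frac{m(du)}{k^2+u^2},\qquad
 P(t)=b+2\int_0^\infty e^{-ty}r(y)\,dy,\qquad J=\frac{|q(ik)|\,\nu(2)}{k^2}.
\]
By \eqref{eq:1/Q}, $r\in L^1(\R)$ and $|q(i\xi)|^{-2}=b+\widehat r(\xi)$. Hence $P(t)$ is the Poisson integral of $|q|^{-2}$ at the point $t>0$.

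\begin{lemma}\label{lem:key}
If $k\ge\frac12$, then $\int e^{-2t}P(t)\,\sigma(dt)\le2J$. If $k\ge1$, then $\int d\omega\le|q(ik)|J$.
\end{lemma}

\begin{proof}
Put $\Pi(y)=\int e^{-ty}\sigma(dt)$, so that $q(s)=q(0)+b_0s+\int_0^\infty(1-e^{-sy})\Pi(y)\,dy$. We have
\[
 q(i\xi)\bigl(b+\widehat r(\xi)\bigr)=1/q(-i\xi).
\]
Since $1/q$ is a bounded Stieltjes function, the right side is the Fourier transform of a finite measure on $(-\infty,0]$. Therefore
\[
 q(0)r(x)+b_0r'(x)+\int_0^\infty\bigl(r(x)-r(x-y)\bigr)\Pi(y)\,dy-b\,\Pi(x)=0,\qquad x>0 .
\]
This holds in the sense of distributions, and then pointwise because every term is continuous on $(0,\infty)$. Take $x=2$ and split the integral at $y=2$. As $r$ and $\Pi$ decrease on $(0,\infty)$,
\begin{align*}
 r(2)\Bigl(q(0)+\int_2^\infty\Pi\Bigr)
 &\ge b\,\Pi(2)+\Pi(2)\int_0^2\bigl(r(y)-r(2)\bigr)dy+\int_0^\infty r(y)\Pi(2+y)\,dy\\
 &=\frac12\int e^{-2t}\bigl(P(t)+E\bigr)\,\sigma(dt),
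\end{align*}
where $E=b+2\int_0^2(r(y)-r(2))\,dy\ge0$. For $k\ge\frac12$ we have $e^{2t}\ge1+4t^2\ge1+t^2/k^2$. Hence
\[
 q(0)+\int_2^\infty\Pi=q(0)+\int e^{-2t}\,\frac{\sigma(dt)}t
 \le q(0)+\int\frac{k^2}{k^2+t^2}\,\frac{\sigma(dt)}t=\Re q(ik).
\]
Since $r(2)\le\nu(2)/k^2$, we obtain
\begin{equation}\label{eq:key}
 \int e^{-2t}\bigl(P(t)+E\bigr)\,\sigma(dt)\le2J .
\end{equation}
This proves the first assertion.

Let $k\ge1$. The Taylor polynomial of degree four shows that $e^{2u}\ge(1+2u)(1+u^2)$ for $u\ge0$. Thus $1-(1+2u)e^{-2u}\ge u^2/(k^2+u^2)$, and by \eqref{eq:1/Q},
\[
 E=b+\int\frac2u\bigl(1-(1+2u)e^{-2u}\bigr)\frac{m(du)}{k^2+u^2}\ge\frac1{Q(k^2)}=|q(ik)|^{-2}.
\]
Also $P(t)\ge q(t)^{-2}$, because $|q|^{-2}$ is bounded and subharmonic in $\HH$. So $P(t)+E\ge2/(q(t)|q(ik)|)$, and \eqref{eq:key} gives the second assertion.
\end{proof}

\begin{proposition}\label{prop:delta}
We have
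\[
 0\le-\delta_+(k)\le\frac{2\nu(2)}{k^3\psi'(k^2)}\quad(k\ge\tfrac12),\qquad
 0\le\delta_-(k)\le\frac{\nu(2)}{k^3\psi'(k^2)}\quad(k\ge1).
\]
\end{proposition}

\begin{proof}
The signs were noted after \eqref{eq:signs}. By \eqref{eq:qik}, $\nu(2)/(k^3\psi'(k^2))=|q(ik)|J/k$.

The functions $N_\pm$ are Stieltjes, so their imaginary parts on the axis have the same sign. Lemma~\ref{lem:structure}(b) then gives
\[
 \Re(N_+N_-)\le\Re(N_+\overline{N_-})=|q|^{-2}.
\]
Taking Poisson integrals, we find $N_+(t)N_-(t)\le P(t)$ for $t>0$. Apply \eqref{eq:cbf} to the complete Bernstein function $1/N_-$. This yields
\[
 N_+(t)\le\frac{P(t)\sqrt{1+t^2/k^2}}{|N_-(ik)|}.
\]
By \eqref{eq:signs} and Lemma~\ref{lem:key},
\[
 |\Phi_+(ik)|\,|\sin\delta_+|=\int\frac{k\,e^{-2t}N_+(t)}{k^2+t^2}\,\sigma(dt)
 \le\frac{2J}{k|N_-(ik)|}=\frac{2|q(ik)|J}{k|\Phi_-(ik)|}.
\]
Since $|\delta_+|\le\delta_--\delta_+<\pi$, Lemma~\ref{lem:structure}(b) also gives
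\[
 1=|\Phi_+(ik)\Phi_-(ik)|\cos(\delta_--\delta_+)\le|\Phi_+(ik)\Phi_-(ik)|\cos\delta_+ .
\]
Hence $|\delta_+|\le|\tan\delta_+|\le2|q(ik)|J/k$.

For $\delta_-$ we may assume $\omega\ne0$. By \eqref{eq:Phieq} and Lemma~\ref{lem:structure}(c), $\Phi_-$ maps $(0,\infty)$ into $(0,1)$ and the upper half-plane into itself. So $-\log\Phi_-$ is a Stieltjes function vanishing at infinity. Its measure has total mass
\[
 \lim_{s\to\infty}\bigl(-s\log\Phi_-(s)\bigr)=\int\Phi_-\,d\omega\le\int d\omega .
\]
Therefore $\delta_-\le|\log\Phi_-(ik)|\le k^{-1}\int d\omega\le|q(ik)|J/k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}
Let $\Theta(k)=k+\vartheta(k)$ and $\eps=(-1)^{n+1}$. By \eqref{eq:mu} and \eqref{eq:exact},
\begin{equation}\label{eq:Theta}
 \Theta(k_n)-\Theta(\mu_n)=\delta_\eps(k_n),\qquad
 \lambda_n-\psi(\mu_n^2)=\int_{\mu_n}^{k_n}2\xi\psi'(\xi^2)\,d\xi .
\end{equation}

\medskip\noindent\textbf{The bound.}
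Both $k_n$ and $\mu_n$ lie between $a_-=(n-1)\pi/2$ and $a_+=n\pi/2$. On this interval $\Theta'\ge1-1/a_->0$ by Lemma~\ref{lem:phase}. So $k_n-\mu_n$ has the sign of $\delta_\eps(k_n)$. This proves the first inequality in \eqref{eq:uniform}, and its strictness for unbounded $\psi$. Proposition~\ref{prop:delta} gives
\[
 |k_n-\mu_n|\le\frac{a_-}{a_--1}\cdot\frac{\beta_n\,\nu(2)}{8k_n^3\psi'(k_n^2)} .
\]
By \eqref{eq:psi}, $\psi'(z)$ decreases and $z^2\psi'(z)$ increases. Using the first fact for $\xi\ge k_n$ and the second for $\xi\le k_n$, we get
\[
 \xi\psi'(\xi^2)\le a_+a_-^{-3}\,k_n^3\psi'(k_n^2),\qquad a_-\le\xi\le a_+ .
\]
Thus $|\lambda_n-\psi(\mu_n^2)|\le\beta_n\nu(2)a_+/(4a_-^2(a_--1))$, which is \eqref{eq:uniform}.

\medskip\noindent\textbf{Optimality.}
Fix $n\ge2$ and $A>0$, put $k_*=n\pi/2$, and let
\[
 \psi(z)=z+\frac{Az}{z+a^2},\qquad \nu(x)=\frac{Aa}2e^{-a|x|},\qquad a\downarrow0 .
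\]
The operator is the Dirichlet Laplacian plus $A$, minus the integral operator on $I$ with kernel $\nu(x-y)=Aa/2+O(a^2)$. The $n$th normalized Dirichlet eigenfunction has integral $\pm(1-(-1)^n)/k_*$. First-order perturbation theory gives
\[
 \lambda_n=k_*^2+A-(1-(-1)^n)Aa\,k_*^{-2}+O(a^2).
\]
Here $q_k(s)=(s+a)/(s+aB)$ with $B^2=1+A/(k^2+a^2)$, so $\vartheta(k)=\arctan(aB/k)-\arctan(a/k)$. With $B_*=(1+A/k_*^2)^{1/2}$, it follows that $\psi(\mu_n^2)=k_*^2+A-2a(B_*-1)+O(a^2)$. Hence
\[
 \lim_{a\downarrow0}\frac{\lambda_n-\psi(\mu_n^2)}{\nu(2)}
 =\frac{16}{\pi^2n^2}\Bigl(\frac1{1+B_*}-\frac{1-(-1)^n}2\Bigr).
\]
To obtain (ii), let $A\to\infty$ for odd $n$ and $A\to0$ for even $n$.

\medskip\noindent\textbf{The second term.}
Let $\psi$ be unbounded and $k\to\infty$. Put $\widetilde Q=Q/Q(0)$, $\widetilde q=q/q(0)$ and $m_k=\lambda q\sigma/Q(0)$. By \eqref{eq:Qrep},
\[
 \int\frac{2z}{t(z+t^2)}\,m_k(dt)=\lambda\bigl(\widetilde Q(z)-1\bigr)
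 =\frac{\psi(z)-\lambda z/k^2}{1-\psi(z)/\lambda}\longrightarrow\psi(z)-bz .
\]
Taking $z=1$ shows that the measures $m_k(dt)/(t(1+t^2))$ have bounded mass. By uniqueness of the representation of a complete Bernstein function, they converge weakly on $[0,\infty]$ to $m(dt)/(t(1+t^2))$.

Moreover, $\widetilde Q\to1$ pointwise and $1\le\widetilde Q(z)\le\widetilde Q(1)\max\{1,z\}$. By \eqref{eq:q} and monotonicity, $1\le\widetilde q\to1$ uniformly on bounded subsets of $[0,\infty)$. Since $\lambda\omega=e^{-2t}\widetilde q^{\,-2}m_k$, we conclude that
\[
 \|K\|=O(\lambda^{-1}),\qquad \lambda\int\frac{k^2}{k^2+t^2}\,\omega(dt)\longrightarrow\nu(2).
\]
Hence $\Phi_\eps\to1$ uniformly on $\overline\HH$, and \eqref{eq:signs} gives
\[
 \delta_\eps(k)=-\eps\,\frac{\nu(2)+o(1)}{k\,\psi(k^2)} .
\]
On $[a_-,a_+]$ we have $\Theta'=1+O(1/n)$ by Lemma~\ref{lem:phase}. The functions $\psi(\xi^2)$ and $\psi'(\xi^2)$ vary there by a factor $1+O(1/n)$, by the monotonicity of $\psi$, $\psi/z$, $\psi'$ and $z^2\psi'$. Now \eqref{eq:Theta} proves (iii).\qed

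\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Since $\nu(2)=2^{-1-\alpha}c_\alpha\le C\alpha(2-\alpha)$, only $n=1$ remains. If $\|f\|_{L^2(I)}=1$, then $|\widehat f|^2\le2$ and $\int|\widehat f|^2=2\pi$. Hence
\[
 \lambda_1\ge\frac2\pi\int_0^{\pi/2}\xi^\alpha\,d\xi=\frac{(\pi/2)^\alpha}{1+\alpha},
 \qquad k_1\ge\frac\pi{2e}>\frac12 .
\]
Proposition~\ref{prop:delta} gives $0<\mu_1-k_1=-\delta_+(k_1)\le C\nu(2)/\alpha$. As $k_1,\mu_1\in[\frac12,\frac\pi2]$, we obtain $0<\mu_1^\alpha-\lambda_1\le C\nu(2)$.
\end{proof}

\section{The range \texorpdfstring{$0<\alpha<2$}{0 < alpha < 2}}\label{sec:small}

This section expands the exact equation for $\psi(z)=z^{\alpha/2}$. Constants may depend on $\alpha$ and on the order of the expansion. By scaling and \eqref{eq:q},
\begin{equation}\label{eq:L}
 q_k(s)=k^{1-\alpha/2}q_1(s/k),\qquad q_1(t)^2=(1+t^2)e^{-L(t)},\qquad
 L(t)=\frac2\pi\int_0^\infty\frac{t\log|1-\xi^\alpha|}{t^2+\xi^2}\,d\xi .
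\end{equation}
Stieltjes inversion in \eqref{eq:Qrep} gives $q(t)\sigma(dt)=\pi^{-1}\Im Q(-t^2+i0)\,dt$. Therefore
\begin{equation}\label{eq:w}
 \omega_k(dt)=e^{-2t}w(t/k)\,dt,\qquad
 w(t)=\frac{\sin(\pi\alpha/2)}\pi\,\frac{t^\alpha e^{L(t)}}{1-2t^\alpha\cos(\pi\alpha/2)+t^{2\alpha}} .
\end{equation}
The function $w$ is bounded, because $L(0+)=0$ and $L(t)=\alpha\log t+L(1/t)$. For $0<t\le\frac12$, the formulas for $L$ and $w$ make sense for all $\alpha>0$. We state the next two results in that generality, for use in Section~\ref{sec:large}.

\begin{lemma}\label{lem:L}
Let $\alpha>0$. As $t\downarrow0$,
\begin{equation}\label{eq:Lseries}
 L(t)\sim-\sum_{\substack{j\ge1\\ j\alpha\notin2\mathbb Z+1}}\frac{t^{j\alpha}}{j\cos(\pi j\alpha/2)}
 +\sum_{l=1,3,5,\dots}\frac{2\sin(\pi l/2)}l\,e_l(t)\,t^l,
\end{equation}
where $e_l(t)=\cot(\pi l/\alpha)$ if $l/\alpha\notin\mathbb Z$, and $e_l(t)=\frac\alpha\pi(\log t-\frac1l)$ if $l/\alpha\in\mathbb Z$.
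\end{lemma}

\begin{proof}
For $0<\Re z<\min\{1,\alpha\}$ we have the classical integrals
\[
 \frac2\pi\int_0^\infty\frac{t^{-z}\,dt}{t^2+\xi^2}=\frac{\xi^{-z-1}}{\cos(\pi z/2)},\qquad
 \int_0^\infty\xi^{-z-1}\log|1-\xi^\alpha|\,d\xi=\frac\pi z\cot\frac{\pi z}\alpha .
\]
Fubini's theorem and Mellin inversion along a vertical line in this strip give
\[
 L(t)=\frac1{2\pi i}\int\frac{\pi\cot(\pi z/\alpha)}{z\cos(\pi z/2)}\,t^z\,dz .
\]
The integrand decays exponentially as $|\Im z|\to\infty$. Move the contour to a line $\Re z=M$ free of poles, where the integral is $O(t^M)$. The poles crossed lie at multiples of $\alpha$ and at odd integers, and they are double where these coincide. The terms of \eqref{eq:Lseries} are minus the residues.
\end{proof}

An odd integer $l$ is a multiple of $\alpha$ exactly when $\alpha$ is resonant and $p$ divides $l$. So for every $M$,
\begin{equation}\label{eq:wpoly}
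 t^{-\alpha}w(t)=\bigl(\text{a polynomial in }t,\ t^\alpha,\ t^p\log t\bigr)+O(t^M),\qquad 0<t\le\tfrac12 .
\end{equation}
Here and below, the third variable is omitted if $\alpha$ is not resonant.

If $\omega_k$ is a complex measure on $\HH$, then \eqref{eq:K} defines an operator on $C_b(\overline\HH)$ of norm at most $\int|\omega_k|(dt)/\Re t$. When this is small, we define $\Phi_\eps=(1-\eps K)^{-1}1$ and $\delta_\eps(k)=\arg\Phi_\eps(ik)$ as before.

\begin{proposition}\label{prop:expand}
Let $\alpha>0$ and $k_n=\lambda_n^{1/\alpha}$. Suppose that $\omega_k$ are complex measures on $\HH$ such that, for some $c>0$,
\begin{equation}\label{eq:hyp}
 \omega_k(dt)=e^{-2t}w(t/k)\mathbf 1_{(0,k/2)}(t)\,dt+\omega_k'(dt),\qquad
 \int\frac{|\omega_k'|(dt)}{\Re t}=O(e^{-ck}).
\end{equation}
Suppose also that $k_n=\mu_n+\delta_\eps(k_n)$ for large $n$, with $\eps=(-1)^{n+1}$. Then the conclusions of Theorem~\ref{thm:expansion} hold for this $\alpha$.
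\end{proposition}

\begin{proof}
We have $\|K\|=O(k^{-\alpha})$. Deleting $\omega_k'$ changes $\Phi_\eps$ and $\delta_\eps$ by $O(e^{-ck})$, so we may ignore it. Fix the parity of $n$, and put
\[
 \mathbf x(k)=(k^{-1},\ k^{-\alpha},\ k^{-p}\log k).
\]
Call a function of $k$ with values in a Banach space \emph{expandable} if, for every $M$, it equals a polynomial in $\mathbf x(k)$ up to $O(k^{-M})$. This property is preserved by bounded linear and bilinear maps. It is also preserved by composition with a map that is analytic near the limit at $k=\infty$.

\medskip\noindent\textbf{Expansion of the phase correction.}
Replace $t$ by $t/k$ in \eqref{eq:wpoly}, and note that $(t/k)^p\log(t/k)=t^p(k^{-p}\log t-k^{-p}\log k)$. It follows that
\[
 k^\alpha e^{-2t}w(t/k)\mathbf 1_{(0,k/2)}(t)\quad\text{is expandable in }L^1\bigl((0,\infty),(t^{-1}+e^t)\,dt\bigr).
\]
Indeed, the remainder is $O(k^{-M}t^{\alpha+M}e^{-2t})$, and removing the indicator from the polynomial part costs an exponentially small error. Hence $k^\alpha K$ is expandable in operator norm, and $\Phi_\eps$ is expandable in the supremum norm. By Taylor's formula, so is $e^{-t}(i+t/k)^{-1}$ on $(0,\infty)$. Therefore
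\[
 k^{1+\alpha}\bigl(\Phi_\eps(ik)-1\bigr)=\eps\int\frac{\Phi_\eps(t)}{i+t/k}\,k^\alpha\omega_k(dt)
\]
is expandable. Since $\log(1+z)/z$ is analytic at $0$, so is $D(k)=k^{1+\alpha}\delta_\eps(k)$.

\medskip\noindent\textbf{Solution of the equation.}
Write $\mu=\mu_n$, $\mathbf x(\mu)=(x_1,x_2,x_3)$ and $k_n=\mu(1+v)$. Then
\begin{gather*}
 v=x_1^2x_2\,\widetilde v,\qquad \widetilde v=(1+v)^{-1-\alpha}D(k_n),\\
 \mathbf x(k_n)=\Bigl(\frac{x_1}{1+v},\ \frac{x_2}{(1+v)^\alpha},\ \frac{x_3+x_1^p\log(1+v)}{(1+v)^p}\Bigr).
\end{gather*}
Suppose that $\widetilde v$ is a polynomial in $\mathbf x(\mu)$ up to $O(\mu^{-M})$. This is true for $M=0$. Then $v$ is a polynomial without constant term up to $O(\mu^{-M-2-\alpha})$. Substituting it into a sufficiently long expansion of $D$ determines $\widetilde v$ up to $O(\mu^{-M-2-\alpha})$. By induction, $\widetilde v$ is expandable along the sequence $\mu_n$. The same is then true of
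\[
 \mu^2(\lambda_n-\mu^\alpha)=\widetilde v\,\frac{(1+v)^\alpha-1}v .
\]
This proves \eqref{eq:expansion} and (i), apart from the value of $a_{0,0,0}$.

\medskip\noindent\textbf{The coefficients.}
Rescaling the variables in \eqref{eq:Phi} gives $\Im\Phi_\eps(ik)=-\sum_{j\ge1}\eps^jT_j(2k)$, where
\[
 T_j(\ell)=\int_{(0,1/2)^j}\frac{e^{-\ell(t_1+\dots+t_j)}\,w(t_1)\cdots w(t_j)}{(1+t_1^2)(t_1+t_2)\cdots(t_{j-1}+t_j)}\,dt,
 \qquad |T_j(\ell)|\le\ell^{-1}(C\ell^{-\alpha})^j .
\]
Also $\Re\Phi_\eps(ik)=1+O(k^{-2-\alpha})$ and $v=O(\mu^{-2-\alpha})$. Thus
\begin{equation}\label{eq:T}
 \lambda_n=\mu^\alpha-\alpha\mu^{\alpha-1}\sum_{j\ge1}\eps^jT_j(2\mu)+O(\mu^{-4-\alpha}).
\end{equation}
In the construction above, the terms with $j\ge2$, the nonlinear part of the logarithm, and the terms containing $v$ all carry an extra factor $x_2$. Hence
\begin{equation}\label{eq:T1}
 \mu^2(\lambda_n-\mu^\alpha)=(-1)^n\alpha\mu^{1+\alpha}T_1(2\mu)+\mu^{-\alpha}R(\mu),\qquad R\text{ expandable}.
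\end{equation}
The expansion of $T_1$ comes from that of $w(t)/(1+t^2)$ by termwise integration. We use $\int_0^\infty e^{-\ell t}t^{a}dt=\Gamma(1+a)\ell^{-1-a}$ and its derivatives in $a$. The leading term $T_1\sim c_\alpha\ell^{-1-\alpha}$ gives $a_{0,0,0}=(-1)^n\kappa_\alpha$.

Let $\alpha$ be resonant. By Lemma~\ref{lem:L}, the first logarithmic term of $w$ is
\[
 \frac{2\alpha\sin(\pi\alpha/2)\sin(\pi p/2)}{\pi^2p}\,t^{\alpha+p}\log t .
\]
The logarithmic part of the integral of $t^{\alpha+p}\log t$ is $-\Gamma(1+\alpha+p)\ell^{-1-\alpha-p}\log\ell$. The function $\mu^{-\alpha}R$ has no term $\mu^{-p}\log\mu$. So \eqref{eq:T1} gives (ii).

Let $\alpha$ be irrational. Then $\mu^{-\alpha}R$ contains no integer power of $\mu$, and \eqref{eq:T1} gives
\[
 a_{h,0,0}=(-1)^n\kappa_\alpha\frac{\Gamma(1+\alpha+h)}{2^h\,\Gamma(1+\alpha)}\,E_h ,
\]
where the $E_h$ are the coefficients of the formal power series
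\[
 E(t)=\sum_{h\ge0}E_ht^h=\frac1{1+t^2}\exp\Bigl(\sum_{l=1,3,5,\dots}\frac{2\sin(\pi l/2)}l\cot\frac{\pi l}\alpha\;t^l\Bigr).
\]
Since $E(t)E(-t)=(1+t^2)^{-2}$, the radius of convergence of $E$ is at most one. Hence $\limsup|E_h|^{1/h}\ge1$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion} for $0<\alpha<2$]
The hypotheses of Proposition~\ref{prop:expand} hold by \eqref{eq:w} and Theorem~\ref{thm:exact}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Let $G(\ell)=\int_0^{1/2}e^{-\ell t}w(t)\,dt$. Expand $(1+t_1^2)^{-1}$ and write $(t+t')^{-1}=\int_0^\infty e^{-x(t+t')}dx$. This gives
\begin{gather*}
 T_1=G-G''+O(\ell^{-5-\alpha}),\qquad T_2=\int_\ell^\infty G(x)^2\,dx+O(\ell^{-3-2\alpha}),\\
 T_3=\int_0^\infty\!\!\int_0^\infty G(\ell+x)G(\ell+x+y)G(\ell+y)\,dx\,dy+O(\ell^{-3-3\alpha}).
\end{gather*}
For $\frac12<\alpha<2$ and $\alpha\ne1$, Lemma~\ref{lem:L} gives
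\[
 w(t)=\frac{\sin(\pi\alpha/2)}\pi\,t^\alpha\Bigl(1+\frac{\cos\pi\alpha}{\cos(\pi\alpha/2)}\,t^\alpha+2t\cot\frac\pi\alpha+O(t^{2\min\{\alpha,1\}})\Bigr).
\]
Through $T_1$, these three terms produce $\kappa_\alpha$, $B_\alpha$ and $\eta_\alpha$ in \eqref{eq:T}. The leading term $c_\alpha^2\ell^{-1-2\alpha}/(1+2\alpha)$ of $T_2$ produces $A_\alpha$. All other terms are within the stated error.

For $\alpha=1$, the lemma gives
\[
 \pi w(t)=t+\frac2\pi t^2(\log t-1)+t^3\Bigl(\frac2{\pi^2}(\log t-1)^2-\frac12\Bigr)+O(t^4|\log t|^3).
\]
The Laplace transforms of $t^2(\log t-1)$ and $t^3(\log t-1)^2$ are $(1-2\Lambda)\ell^{-3}$ and $(6\Lambda^2-10\Lambda-4+\pi^2)\ell^{-4}$. Hence, up to $O(\Lambda^3\ell^{-5})$,
\begin{gather*}
 T_1=\frac1{\pi\ell^2}+\frac{2-4\Lambda}{\pi^2\ell^3}+\frac{12\Lambda^2-20\Lambda-8-7\pi^2}{\pi^3\ell^4},\\
 T_2=\frac1{3\pi^2\ell^3}+\frac{\frac12-2\Lambda}{\pi^3\ell^4},\qquad
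 T_3=\frac{10-\pi^2}{\pi^3\ell^4}.
\end{gather*}
For $T_3$ we substituted $u=\ell/(\ell+x)$ and $v=\ell/(\ell+y)$, and used
\[
 \int_0^1\!\!\int_0^1\frac{u^2v^2\,du\,dv}{(1-(1-u)(1-v))^2}=\sum_{j\ge1}\frac4{j(j+1)^2(j+2)^2}=10-\pi^2 .
\]
By \eqref{eq:T}, $\lambda_n=\mu_n+(-1)^n(T_1+T_3)-T_2+O(\ell^{-5})$, which is the stated formula.
\end{proof}

\section{The range \texorpdfstring{$\alpha\ge2$}{alpha >= 2}}\label{sec:large}

This section completes the proof of Theorem~\ref{thm:expansion}. For $\alpha>2$ the function $z^{\alpha/2}$ is not a Bernstein function, so we lose both positivity and \eqref{eq:bracket}. We construct a complex measure $\omega_k$ by moving a contour, and we identify the index $n$ by continuity in $\alpha$.

Fix $\alpha_0\ge2$ and let $\alpha$ vary in $[1,\alpha_0]$. All constants in this section depend only on $\alpha_0$. Define $Q_k$, $q_k$ and $S=\overline{q_k}/q_k$ by \eqref{eq:Q} and \eqref{eq:q}, with $\psi(z)=z^{\alpha/2}$. The function $Q_1(\xi^2)$ is locally Lipschitz, is smooth for $\xi\ne0$, and is comparable to $(1+\xi^2)^{1-\alpha/2}$. Hence the outer function $q_1$ is continuous on $\overline\HH$, is smooth on $i\R\setminus\{0\}$, and satisfies $|q_1(s)|\asymp|1+s|^{1-\alpha/2}$. Formulas \eqref{eq:symbol} and \eqref{eq:L} and the identity $\arg q_k(ik)=\theta$ (now modulo $2\pi$) hold with the same proofs.

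\begin{lemma}\label{lem:contour}
There are complex measures $\omega_k$ on $\HH$ that satisfy \eqref{eq:pairing} and \eqref{eq:hyp}, with $\omega_k(\overline E)=\overline{\omega_k(E)}$ under complex conjugation of sets $E$. For $k\ge1$ they satisfy $\int|\omega_k|(dt)/\Re t\le C/k$.
\end{lemma}

\begin{proof}
First let $k=1$. On the upper and lower halves of the imaginary axis, $S$ equals
\[
 S_\pm(s)=\frac{1+s^2}{q_1(s)^2\,(1-e^{\mp i\pi\alpha/2}s^\alpha)} .
\]
Let $\phi=\pi/2-\pi/(2\alpha_0)$. Let $\Gamma_\pm$ run from $0$ to $\frac12$ on the real axis, then along $|s|=\frac12$ to $\frac12e^{\pm i\phi}$, and then to infinity along the ray $\arg s=\pm\phi$. In the closed region between $\Gamma_\pm$ and the corresponding half-axis, the denominator of $S_\pm$ vanishes only at $\pm i$. This zero is simple and is cancelled by $1+s^2$. So $S_\pm$ is holomorphic inside the region, continuous up to its boundary, and bounded by $C$.

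Let $g\in H^1$ be continuous on $\overline\HH$ and $O(|s|^{-2})$. By Cauchy's theorem,
\[
 \av{Sg}=\frac1{2\pi i}\Bigl(\int_{\Gamma_+}S_+g\,ds-\int_{\Gamma_-}S_-g\,ds\Bigr)=:-\int g\,d\tau .
\]
On $(0,\frac12)$, the density of $\tau$ is $-\pi^{-1}\Im S_+(t)=w(t)$, and $|w(t)|\le Ct$. On the rest of $\Gamma_\pm$, it is bounded with respect to arc length, and $\Re t\ge|t|\cos\phi\ge\frac12\cos\phi$.

For general $k$ define $\omega_k$ by $\int g\,d\omega_k=k\int e^{-2kt}g(kt)\,\tau(dt)$. The symmetry and the estimates follow from the description of $\tau$. Scaling gives \eqref{eq:pairing} for $g$ as above. Such functions are dense in $H^1$, and $|g(t)|\le\av{|g|}/\Re t$ by (H2). So \eqref{eq:pairing} holds on all of $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion} for $\alpha\ge2$]
By Lemma~\ref{lem:contour}, there is $k_0$ such that $\Phi_\eps=(1-\eps K)^{-1}1$ exists and satisfies $|\Phi_\eps-1|\le\frac14$ on $\overline\HH$ for all $k\ge k_0$. Then $|\delta_\eps(k)|<\pi/8$. The function $\Phi_\eps$ is holomorphic in $\HH$ and near $\pm ik$, and $\Phi_\eps(\bar s)=\overline{\Phi_\eps(s)}$.

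The proofs of Lemma~\ref{lem:structure}(a) and of the ``only if'' part of Proposition~\ref{prop:criterion} use only these properties, \eqref{eq:pairing}, \eqref{eq:symbol}, and the facts about $q$ listed above. Consequently, whenever $k_n(\alpha)=\lambda_n^{1/\alpha}\ge k_0$, there is an integer $j=j(n,\alpha)$ with
\begin{equation}\label{eq:index}
 k_n+\theta-\delta_\eps(k_n)=j\pi/2,\qquad \eps=(-1)^{j+1}.
\end{equation}
Jensen's inequality and the min--max principle give $k_n(\alpha)\ge k_n(1)\ge(n-1)\pi/2$. So for large $n$, equation \eqref{eq:index} holds for all $\alpha\in[1,\alpha_0]$ at once.

Next, $\lambda_n$ is continuous in $\alpha\in[1,\alpha_0]$. It is upper semicontinuous because $C_c^\infty(I)$ is a form core for every $\alpha$ \cite[Theorem~3.29]{McLean}. For lower semicontinuity, let $\alpha_h\to\alpha$. The first $n$ orthonormal eigenfunctions of order $\alpha_h$ are supported in $\overline I$ and bounded in $W^{1/2,2}(\R)$. Along a subsequence they converge in $L^2$ to an orthonormal family. Fatou's lemma on the span of this family gives $\lambda_n(\alpha)\le\liminf\lambda_n(\alpha_h)$.

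Thus $k_n+\theta$ is continuous in $\alpha$ and stays within $\pi/8$ of $\frac\pi2\mathbb Z$. Hence $j(n,\alpha)$ does not depend on $\alpha$. Corollary~\ref{cor:uniform} gives $j(n,1)=n$ for large $n$. So \eqref{eq:index} becomes $k_n=\mu_n+\delta_\eps(k_n)$ with $\eps=(-1)^{n+1}$. Proposition~\ref{prop:expand}, applied with $\alpha=\alpha_0$, completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} R.~M. Blumenthal and R.~K. Getoor, \emph{The asymptotic distribution of the eigenvalues for a class of Markov operators}, Pacific J. Math. \textbf{9} (1959), 399--408.

\bibitem{BBGM} J.~M. Bogoya, A.~B\"ottcher, S.~M. Grudsky and E.~A. Maximenko, \emph{Eigenvalues of Hermitian Toeplitz matrices with smooth simple-loop symbols}, J. Math. Anal. Appl. \textbf{422} (2015), 1308--1334.

\bibitem{CK} P.~Chigansky and M.~Kleptsyna, \emph{Exact asymptotics in eigenproblems for fractional Brownian covariance operators}, Stochastic Process. Appl. \textbf{128} (2018), 2007--2059.

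\bibitem{Garnett} J.~B. Garnett, \emph{Bounded Analytic Functions}, revised first edition, Springer, 2007.

\bibitem{KKM} K.~Kaleta, M.~Kwa\'snicki and J.~Ma{\l}ecki, \emph{Asymptotic estimate of eigenvalues of pseudo-differential operators in an interval}, J. Math. Anal. Appl. \textbf{439} (2016), 896--924.

\bibitem{KKMS} T.~Kulczycki, M.~Kwa\'snicki, J.~Ma{\l}ecki and A.~St\'os, \emph{Spectral properties of the Cauchy process on half-line and interval}, Proc. Lond. Math. Soc. \textbf{101} (2010), 589--622.

\bibitem{KwHalf} M.~Kwa\'snicki, \emph{Spectral analysis of subordinate Brownian motions on the half-line}, Studia Math. \textbf{206} (2011), 211--271.

\bibitem{KwInterval} M.~Kwa\'snicki, \emph{Eigenvalues of the fractional Laplace operator in the interval}, J. Funct. Anal. \textbf{262} (2012), 2379--2402.

\bibitem{KW} M.~Kwa\'snicki and J.~Wszo{\l}a, \emph{Dirichlet--Neumann bracketing for nonlocal operators}, arXiv:2609.24892 (2026).

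\bibitem{McLean} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{Paltsev} B.~V. Pal'tsev, \emph{Asymptotic behaviour of the spectra of integral convolution operators on a finite interval with homogeneous polar kernels}, Izv. Math. \textbf{67} (2003), 695--779.

\bibitem{SSV} R.~L. Schilling, R.~Song and Z.~Vondra\v cek, \emph{Bernstein Functions: Theory and Applications}, second edition, De Gruyter, 2012.

\bibitem{Ukai} S.~Ukai, \emph{Asymptotic distribution of eigenvalues of the kernel in the Kirkwood--Riseman integral equation}, J. Math. Phys. \textbf{12} (1971), 83--92.

\bibitem{Vigon} V.~Vigon, \emph{Votre L\'evy rampe-t-il?}, J. London Math. Soc. \textbf{65} (2002), 243--256.

\bibitem{Zhang} C.~Zhang, \emph{Eigenvalues and eigenfunctions of the fractional Laplacian on the interval}, arXiv:2608.23457 (2026).

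\end{thebibliography}
\end{document}
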